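\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Interpolating algebraic varieties]{Interpolating algebraic varieties for Fock spaces in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A15, 32A36, 32C25, 30H20}
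\keywords{Fock space, interpolation, algebraic variety, limit ideal}

\begin{abstract}
We prove that an algebraic variety of pure dimension in $\CC^n$ is interpolating for a weighted Fock space if and only if all limits of translates of its ideal are radical. This answers a question of Pingali and Varolin, in every codimension, and disproves their conjecture on smooth connected curves.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{weight} we mean a real function $\varphi\in C^2(\CC^n)$ whose complex Hessian has all its eigenvalues between two positive constants. Given a weight and $p\in(0,\infty)$, we write $\calF^p_\varphi(\CC^n)$ for the Fock space of entire functions $F$ with
$$
\|F\|_{p,\varphi}=\left(\int_{\CC^n}|F|^pe^{-\frac{p\varphi}{2}}\,dV\right)^{\frac1p}<\infty .
$$
The classical weight is $\varphi(z)=|z|^2$, whose normalized reproducing kernels are $k_a(z)=e^{\langle z,a\rangle-|a|^2/2}$.

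Throughout, $Z\subset\CC^n$ is an algebraic variety of pure dimension $s$, $0<s<n$. It may be singular or reducible. A function on $Z$ is called holomorphic if it is locally the restriction of a holomorphic function of $n$ variables. The space $\calF^p_\varphi(Z)$ consists of the holomorphic functions $f$ on $Z$ with
$$
\|f\|_{p,\varphi,Z}=\left(\int_{Z}|f|^pe^{-\frac{p\varphi}{2}}\,d\sigma\right)^{\frac1p}<\infty ,
$$
where $\sigma$ is the Euclidean $2s$-dimensional measure. Restriction is a bounded operator from $\calF^p_\varphi(\CC^n)$ to $\calF^p_\varphi(Z)$, and $Z$ is called \textit{interpolating} if this operator is onto.

For discrete subsets of $\CC$, interpolation is equivalent to a density condition together with uniform separation (see \cite{S-92,SW-92} for the classical weight and \cite{BO-95,OS-98} for general weights). In several variables, Ortega-Cerd\`a, Schuster and Varolin \cite{OSV-06} proved that a smooth hypersurface of upper density less than $1$ is interpolating if it is \textit{uniformly flat}, that is, if it has a tubular neighbourhood of constant radius. Guan and Zhou \cite{GZ-15} gave a sufficient condition of the same type for submanifolds. Pingali and Varolin \cite{PV-16} allowed certain singularities and showed that uniform flatness is not necessary. The correct substitute for uniform separation remained unknown.

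Algebraic hypersurfaces have density zero, so for them only separation is at issue. The ``Basic Question'' of \cite{PV-21} asks which geometric properties characterize the interpolating ones. That paper studies four examples, notes that very little is known in higher codimension, and conjectures that every smooth connected algebraic curve in $\CC^2$ is interpolating for every weight, with $p=2$. Recently Wang and Zhang \cite{WZ-26} verified this for graphs of polynomials in one variable, by showing that they are uniformly flat.

Here we answer the question for all $n$, $s$, $p$ and $\varphi$. Given a sequence $(a_k)$ in $\CC^n$, consider the limits of polynomials $Q_k$ of bounded degree that vanish on $Z-a_k$. Along a suitable subsequence they form a \textit{limit ideal} of $Z$. We prove that \textit{$Z$ is interpolating if and only if all its limit ideals are radical}. For a hypersurface with reduced equation $P=0$, this says that no limit of normalized translates of $P$ has a repeated factor. For a curve, it says that the branches at infinity stay a positive distance apart. In particular, the conjecture is false. The criterion also shows that the two examples stated in \cite{PV-21} to be interpolating are not, and we confirm this by a direct computation in Remark \ref{rem-PV}.

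Two steps of the proof have counterparts in the work of Tien and Khoi \cite{TK-18} on weighted composition operators. They find a necessary condition by testing on the kernels $k_a$. They then normalize by unitary maps, split the variables into $s$ base variables and $n-s$ fibre variables, and reduce the problem to a single function on $\CC^s$ that measures the slices. We use a similar splitting for the operator of composition with the inclusion $Z\to\CC^n$. Our test functions are $Q(z-a)k_a(z)$ with $Q$ a polynomial, and our function on $\CC^s$ is a matrix built from the slices of $Z$. Since $Z$ is not affine, the reduction is only local. We patch the local extensions by cohomology with bounds, as in the Ehrenpreis--Palamodov theory \cite[Section 7.6]{H-90}. That method normally loses a power of $|z|$, which we cannot afford. We avoid the loss by using a resolution that depends continuously on the limit ideal. The use of limits of translates in interpolation goes back to Beurling.

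Section 2 collects facts about weights, the $\dbar$-equation and perturbations of holomorphic matrices. In Section 3 we introduce limit ideals and prove the division and patching results, which hold for every $Z$. Section 4 contains the criterion (Theorem \ref{thm-main}), its explicit forms for hypersurfaces and curves, and examples.

\section{Preliminaries}

We write $B(a,r)$ for the open ball, $\calO$ for the sheaf of holomorphic functions and $\calO_z$ for its stalk at $z$. Constants $C$ may change from line to line.

For every $R>0$ there is $C_R$ such that for each $a\in\CC^n$ some $h_a\in\calO(B(a,R))$ satisfies
\begin{equation}\label{eq-h}
|\varphi-2\operatorname{Re}h_a|\leq C_R\quad\text{on }B(a,R);
\end{equation}
see \cite{BO-95,L-01} or \cite[Section 1]{PV-16}. We fix such functions with $R=10n$. By \eqref{eq-h}, mollifying $\varphi$ changes it by a bounded function, so we assume that $\varphi$ is smooth. The sub-mean value inequality for $Fe^{-h_a}$ gives
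\begin{equation}\label{eq-mean}
|F(a)|^pe^{-\frac{p\varphi(a)}2}\leq C_{p,r}\int_{B(a,r)}|F|^pe^{-\frac{p\varphi}2}\,dV,\qquad F\in\calO(B(a,r)).
\end{equation}
By Wirtinger's formula and B\'ezout's theorem,
\begin{equation}\label{eq-area}
\sigma(Z\cap B(a,1))\leq C_n\deg Z,\qquad a\in\CC^n.
\end{equation}
These two inequalities show that the restriction operator is bounded.

We use two standard facts about a polynomial ideal $J$ (see \cite{S-56}). First, $\calO_z$ is faithfully flat over the algebraic local ring at $z$, so a polynomial that lies in $J\calO_z$ for every $z$ lies in $J$. Second, if $J$ is radical, then $J\calO_z$ consists of all germs that vanish on the zero set $V(J)$. For branched coverings and limits of analytic sets we refer to \cite{C-89}.

The next two lemmas are standard. The first provides a substitute for $k_a$.

\begin{lem}\label{lem-peak}
There are $r_0,\eps,C>0$ and entire functions $g_a$, $a\in\CC^n$, such that
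$$
|g_a(z)|e^{-\frac{\varphi(z)}2}\leq Ce^{-\eps|z-a|^2}\ \text{ on }\CC^n,\qquad |g_a|e^{-\frac{\varphi}2}\geq C^{-1}\ \text{ on }B(a,r_0).
$$
\end{lem}

\begin{proof}
Let $\chi_a$ be the translate of a fixed cut-off function, supported in $B(a,2)$ and equal to $1$ on $B(a,1)$. For small $\eps>0$, H\"ormander's theorem gives a solution of $\dbar u=e^{h_a}\dbar\chi_a$ with
$$
\int_{\CC^n}|u|^2e^{-\varphi+4\eps|z-a|^2}|z-a|^{-2n}\,dV\leq C .
$$
Then $u(a)=0$, and $g_a=\chi_ae^{h_a}-u$ is entire. The upper bound follows from \eqref{eq-mean}. The functions $g_ae^{-h_a}$ are uniformly bounded on $B(a,1)$ and equal to $1$ at $a$, which gives the lower bound.
\end{proof}

For a form $\alpha$ on an open set $U$, put $\|\alpha\|_U^2=\int_U|\alpha|^2e^{-\varphi}dV$. We omit $U$ when $U=\CC^n$.

\begin{lem}\label{lem-green}
For $q\geq1$ there are linear operators $S$ from $(0,q)$-forms to $(0,q-1)$-forms, bounded for $\|\cdot\|$, with the following properties.
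\begin{itemize}
\item[(a)] $\alpha=\dbar S\alpha+S\dbar\alpha$ whenever $\|\alpha\|+\|\dbar\alpha\|<\infty$.
\item[(b)] There is $\eps>0$ such that $\|S\alpha\|_{B(a,R)}\leq C_Re^{-\eps|a-b|}\|\alpha\|$ whenever $\alpha$ is supported in $B(b,R)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\calD=\dbar+\dbar^*$. H\"ormander's basic estimate gives $\|\gamma\|\leq C\|\calD\gamma\|$ for $(0,q)$-forms with $q\geq1$. Hence $\Box=\calD^2$ is invertible in these degrees, and $S=\dbar^*\Box^{-1}$ satisfies (a).

For (b) we use Agmon's argument. Let $\gamma=\Box^{-1}\alpha$, and let $\rho$ be a bounded real Lipschitz function with $|\nabla\rho|\leq\eps$. The basic estimate for $e^\rho\gamma$ and the identity $\langle\alpha,e^{2\rho}\gamma\rangle=\langle\calD\gamma,\calD(e^{2\rho}\gamma)\rangle$ give
\begin{align*}
\|e^\rho\gamma\|&\leq C\|e^\rho\calD\gamma\|+C\eps\|e^\rho\gamma\|,\\
\|e^\rho\calD\gamma\|^2&\leq\|e^\rho\alpha\|\,\|e^\rho\gamma\|+C\eps\|e^\rho\calD\gamma\|\,\|e^\rho\gamma\|.
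\end{align*}
For small $\eps$ it follows that $\|e^\rho S\alpha\|\leq\|e^\rho\calD\gamma\|\leq C\|e^\rho\alpha\|$. Now take $\rho(z)=\eps\min\{|z-b|,|a-b|\}$.
\end{proof}

For a compact set $K$, let $\calO(K)$ be the space of functions holomorphic near $K$, and let $|\cdot|_K$ be the supremum norm on $K$. We need H.~Cartan's theorem on privileged neighbourhoods \cite[Chapter II, Section D]{GR-65}. It states that if $M$ is a matrix holomorphic near $0\in\CC^l$, then $0$ has arbitrarily small compact neighbourhoods $K$, polydiscs in suitable linear coordinates, with the following property. Every vector $g$ over $\calO(K)$ whose germ at $0$ lies in the image of $M$ can be written as $g=Mh$, with $h$ over $\calO(K)$ and $|h|_K\leq C_K|g|_K$.

The next lemma is an elementary form of Douady's principle that privileged neighbourhoods persist in flat families \cite{D-66}.

\begin{lem}\label{lem-stab}
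Let $A,T$ be matrices holomorphic near $0\in\CC^l$ such that $\ker T=\operatorname{im}A$ over $\calO_0$. Then $0$ has arbitrarily small compact neighbourhoods $K$ for which there are $\eps,C>0$ with the following property. Let $A',T'$ be matrices over $\calO(K)$ with
$$
T'A'=0,\qquad |A'-A|_K\leq\eps,\qquad |T'-T|_K\leq\eps .
$$
Then for every vector $c$ over $\calO(K)$ there is a vector $c'$ over $\calO(K)$ with
$$
T'c'=T'c\quad\text{and}\quad|c'|_K\leq C|T'c|_K .
$$
\end{lem}

\begin{proof}
Choose $K$ by Cartan's theorem for $M=A\oplus T$. Given $c$, there is $c^0$ with $Tc^0=Tc$ and $|c^0|_K\leq C_1|Tc|_K$. The germ of $c-c^0$ lies in the image of $A$. Hence, after enlarging $C_1$, we have $c-c^0=Ab$ with $|b|_K\leq C_1|c|_K$.

Put $c_1=c-A'b=c^0+(A-A')b$. Then $T'c_1=T'c$ and
$$
|c_1|_K\leq C_1|T'c|_K+2C_1\eps|c|_K .
$$
Take $\eps=1/(4C_1)$ and iterate. We obtain vectors $c_j$ with $T'c_j=T'c$ and $|c_j|_K\leq2C_1|T'c|_K+2^{-j}|c|_K$. If $T'c\neq0$, take $c'=c_j$ with $j$ large. Otherwise take $c'=0$.
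\end{proof}

\section{Limit ideals and patching}

Let $\calP_d$ be the space of polynomials on $\CC^n$ of degree at most $d$. Let $I$ be the ideal of all polynomials vanishing on $Z$, and put $I_d=I\cap\calP_d$. We write $\tau_aQ=Q(\cdot+a)$, so that $\tau_aI$ is the ideal of $Z-a$.

Suppose that, for every $d$, the subspaces $\tau_{a_k}I_d$ converge in the Grassmannian of $\calP_d$ to a subspace $J_d$. Since $\calP_1J_d\subset J_{d+1}$, the union $J=\bigcup_dJ_d$ is an ideal. We call $J$ a \textit{limit ideal} of $Z$ and write $\tau_{a_k}I\to J$. In this situation we always put
$$
Z_k=Z-a_k,\qquad X=V(J).
$$
Every sequence $(a_k)$ has a subsequence along which such a limit exists. Translates of limit ideals are limit ideals, and bounded sequences give only translates of $I$. The whole polynomial ring may occur as a limit, and it counts as radical.

\begin{lem}\label{lem-set}
Let $\tau_{a_k}I\to J$. Then $X$ is empty or has pure dimension $s$. Every accumulation point of a sequence of points $z_k\in Z_k$ lies in $X$, and every point of $X$ is the limit of such a sequence.
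\end{lem}

\begin{proof}
Consider any subsequence along which the closures $\overline{Z_k}\subset\PP^n$ converge in the Hausdorff metric to a set $Y$. Their degree is fixed, so $Y$ is algebraic of pure dimension $s$ by the theorems of Bishop and Chow. It suffices to prove that $Y\cap\CC^n=X$. The inclusion $Y\cap\CC^n\subset X$ is clear.

Let $z\in\CC^n\setminus Y$. Choose a linear projection $\pi$ from $\PP^n$ to $\PP^{s+1}$ whose centre misses the cone over $Y$ with vertex $z$. (If $s=n-1$, take the identity.) Then $\pi(z)\notin\pi(Y)$. For large $k$, the sets $\pi(\overline{Z_k})$ are hypersurfaces of degree at most $\deg Z$ that miss a fixed neighbourhood of $\pi(z)$. A subsequence of their normalized equations converges to a nonzero form, which does not vanish at $\pi(z)$ by Hurwitz's theorem. Its pull-back belongs to $J$, so $z\notin X$.
\end{proof}

Let $\calH$ be the closure of the set of sequences $(\tau_aI_d)_{d\geq0}$, $a\in\CC^n$, in the product of the Grassmannians. It is a compact metrizable space. Identify $\calP_d$ with the forms of degree $d$ in $n+1$ variables. Then each $\bJ=(J_d)\in\calH$ is a graded ideal of $\CC[z_0,\dots,z_n]$, and all these ideals have the same Hilbert function.

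We use two results from commutative algebra. The graded Betti numbers of a graded ideal are at most those of the lexicographic ideal with the same Hilbert function \cite{B-93,Hu-93}. Hence one integer $m$ bounds the Castelnuovo--Mumford regularity of all $\bJ\in\calH$. For such $m$, the truncation $\bigoplus_{d\geq m}J_d$ is generated by $J_m$, and all the matrices in its minimal free resolution have linear entries \cite{EG-84}.

We write this resolution explicitly. For $i\geq0$, let $V_i$ be the space of polynomials $e(w_0,\dots,w_i)$, $w_j\in\CC^n$, of degree at most $m$ in $w_0$ and at most $1$ in each of the other $w_j$. Put $V_{-1}=\CC$, and fix a Hermitian norm on each $V_i$. Let $D_i(z):V_i\to V_{i-1}$ be the substitution $w_i=z$. Define subspaces $E_i(\bJ)\subset V_i$ by $E_{-1}(\bJ)=\CC$, $E_0(\bJ)=J_m$ and
$$
E_{i+1}(\bJ)=\{e\in E_i(\bJ)\otimes\calP_1:\ D_i(z)D_{i+1}(z)e=0\text{ for all }z\}.
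$$
Thus $E_{i+1}(\bJ)$ is the space of linear syzygies at the $i$th step. These spaces generate the modules of the minimal resolution, and they vanish for $i>n$. Setting $z_0=1$ and tensoring with $\calO$ preserve exactness. So we have an exact sequence of sheaves on $\CC^n$,
\begin{equation}\label{eq-res}
\cdots\xrightarrow{D_2}\calO\otimes E_1(\bJ)\xrightarrow{D_1}\calO\otimes E_0(\bJ)\xrightarrow{D_0}J\calO\longrightarrow0 .
\end{equation}
Let $\calK_i(\bJ)\subset\calO\otimes E_{i-1}(\bJ)$ be the image of $D_i$.

Because the resolution is linear,
$$
\sum_{i\geq0}(-1)^i\dim E_i(\bJ)\,t^{m+i}=(1-t)^{n+1}\sum_{d\geq m}\dim J_d\,t^d .
$$
Hence $\dim E_i(\bJ)$ does not depend on $\bJ$. Kernels of constant dimension vary continuously, so by induction on $i$ the subspace $E_i(\bJ)$ depends continuously on $\bJ$. This gives division with uniform bounds.

\begin{lem}\label{lem-div}
For every $r>0$ there are $r'\in(0,r)$ and $C>0$ with the following property. If $\bJ\in\calH$, $i\geq0$ and $g$ is a bounded section of $\calK_i(\bJ)$ over $B(0,r)$, then there is a holomorphic map $g':B(0,r')\to E_i(\bJ)$ with
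$$
D_ig'=g\quad\text{and}\quad\sup_{B(0,r')}|g'|\leq C\sup_{B(0,r)}|g| .
$$
\end{lem}

\begin{proof}
By compactness it suffices to treat one $i$ and all $\bJ$ near a given $\bJ^0$. Apply Lemma \ref{lem-stab} to the maps $T=D_i$ and $A=D_{i+1}$ of the sequence \eqref{eq-res} for $\bJ^0$, with $K\subset B(0,r)$. For $\bJ$ near $\bJ^0$, identify $E_j(\bJ)$ with $E_j(\bJ^0)$ by orthogonal projection in $V_j$. The maps $D_i$ and $D_{i+1}$ for $\bJ$ then become matrices $T'$ and $A'$ as in that lemma.

By Cartan's Theorem B, $g=D_ic$ for some holomorphic $c:B(0,r)\to E_i(\bJ)$. The vector $c'$ given by Lemma \ref{lem-stab}, restricted to a ball $B(0,r')\subset K$, is the required $g'$.
\end{proof}

\begin{cor}\label{cor-lim}
Let $\tau_{a_k}I\to J$. Suppose that $u_k\in\calO(B(z,r))$ vanishes on $Z_k\cap B(z,r)$ and that $u_k\to u$ uniformly. Then $u\in J\calO_z$.
\end{cor}

\begin{proof}
After replacing $a_k$ by $a_k+z$ and shrinking $r$, we may assume that $z=0$ and that the $u_k$ are uniformly bounded. Since $\tau_{a_k}I$ is radical, $u_k$ is a section of $(\tau_{a_k}I)\calO$. By Lemma \ref{lem-div}, $u_k=D_0v_k$ with uniformly bounded holomorphic maps $v_k:B(0,r')\to\tau_{a_k}I_m$. A subsequence converges to a holomorphic map $v$ with values in $J_m$, and $u=D_0v$.
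\end{proof}

For $0<t\leq1$, let $\calU_t$ be the covering of $\CC^n$ by the open cubes of side $2t$ centred at the points of $t\ZZ^{2n}$. We write $a_U$ for the centre of a cube $U$. The following result shows that local extensions can be patched with no loss of growth.

\begin{prop}\label{prop-patch}
Let $f$ be holomorphic on $Z$. Suppose that, for some $t$, there are functions $F_U\in\calO(U)$, $U\in\calU_t$, such that
$$
F_U=f\ \text{ on }Z\cap U\quad\text{and}\quad\sum_{U\in\calU_t}\|F_U\|_U^p<\infty .
$$
Then $f$ is the restriction of a function in $\calF^p_\varphi(\CC^n)$.
\end{prop}

\begin{proof}
Write $E_i$ and $\calK_i$ for the spaces and sheaves attached to $(I_d)$. Let $\tau_a$ act on $V_i$ by translating all the variables $w_j$, and trivially on $V_{-1}$. The spaces attached to $(\tau_aI_d)$ are then $\tau_aE_i$. Moreover, for some $N$,
\begin{equation}\label{eq-tau}
\tau_aD_i(a+z)=D_i(z)\tau_a\quad\text{and}\quad|\tau_ae|\leq C(1+|a|)^N|e| .
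\end{equation}
For a form $\alpha$ with values in $E_i$ we use the norm
$$
\|\alpha\|_U^2=\int_U|\tau_z\alpha(z)|^2e^{-\varphi(z)}\,dV(z),
$$
which is the earlier one when $i=-1$. We call a \v Cech cochain of such forms on $\calU_t$ \textit{admissible} if the norms of its components form an $\ell^p$ family. A global form is admissible if it is so as a $0$-cochain.

Admissibility is preserved by the coboundary operator $\delta$. By \eqref{eq-tau} it is preserved by $D_i$. It is also preserved by refinement to $\calU_{t'}$ with $t'\leq t/2$, where each small cube is assigned a cube of $\calU_t$ with nearest centre. Let $(\chi_U)$ be a smooth partition of unity subordinate to $\calU_t$ and consisting of translates of one function.

\textbf{Step 1.} \textit{Every admissible $\dbar$-closed $E_i$-valued $(0,q)$-form $\alpha$ on $\CC^n$, $q\geq1$, equals $\dbar u$ for an admissible $E_i$-valued form $u$.}

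Let $S$ act componentwise and put $u=\sum_US(\chi_U\alpha)$. For $W\in\calU_t$, the constant matrix $\tau_{a_W}$ commutes with $S$. So Lemma \ref{lem-green}(b) and \eqref{eq-tau} give
$$
\|u\|_W\leq C\sum_U(1+|a_U-a_W|)^Ne^{-\eps|a_U-a_W|}\|\alpha\|_U .
$$
This is a convolution with a sequence in $\ell^{\min\{p,1\}}$, so $u$ is admissible. If $\chi$ is a finite sum of the $\chi_U$, then $\dbar S(\chi\alpha)=\chi\alpha-S(\dbar\chi\wedge\alpha)$. By the same estimate, the last term tends to $0$ on every cube as $\chi$ increases to $1$. Hence $\dbar u=\alpha$.

\textbf{Step 2.} \textit{For $l\geq1$ and $q\geq0$, every admissible $l$-cocycle $c$ of $\dbar$-closed $E_i$-valued $(0,q)$-forms equals $\delta b$ for an admissible cochain $b$ of such forms.}

We use induction on $l$. Put $b'_{U_1\dots U_l}=\sum_U\chi_Uc_{UU_1\dots U_l}$. Then $\delta b'=c$, both $b'$ and $\dbar b'$ are admissible, and $\dbar b'$ is an $(l-1)$-cocycle. If $l=1$, Step 1 gives $\dbar b'=\dbar u$ with $u$ global, and we take $b=b'-u$.

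If $l>1$, the induction hypothesis gives $\dbar b'=\delta b''$ with $b''$ admissible and $\dbar$-closed. Each intersection of cubes is convex, and on it the norms $|\tau_z\cdot|$ are uniformly comparable to a constant Hermitian norm. H\"ormander's theorem on these sets therefore gives $b''=\dbar b'''$ with $b'''$ admissible. We take $b=b'-\delta b'''$.

\textbf{Step 3.} \textit{After a refinement, every admissible cochain $c$ of sections of $\calK_i$ equals $D_ic'$ for an admissible cochain $c'$ of holomorphic $E_i$-valued functions.}

Apply Lemma \ref{lem-div} with $r=t/8$, and refine to $\calU_{t'}$. If $t'$ is small, each nonempty intersection of small cubes lies in a ball $B(a,r')$ such that the corresponding component $\gamma$ of $c$ is defined on $B(a,t/4)$. By \eqref{eq-tau}, the function
$$
g(z)=e^{-h_a(a+z)}\,\tau_a\gamma(a+z)
$$
is a section of $\calK_i((\tau_aI_d)_d)$. By \eqref{eq-h} and the sub-mean value inequality, its supremum on $B(0,r)$ is at most a constant times the norm of $\gamma$. Let $g'$ be given by Lemma \ref{lem-div}. We define the component of $c'$ at $a+z$ to be $e^{h_a(a+z)}\tau_{-a}g'(z)$. All constants are independent of $a$, so $c'$ is admissible.

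\textbf{Step 4.} \textit{After a refinement, every admissible $l$-cocycle $c$ of sections of $\calK_i$, $l\geq1$, is the coboundary of an admissible cochain of sections of $\calK_i$.}

We use descending induction on $i$, starting from the fact that $\calK_i=0$ for large $i$. Write $c=D_ic'$ by Step 3. Then $\delta c'$ is an admissible cocycle of sections of $\ker D_i=\calK_{i+1}$. After a refinement, $\delta c'=\delta c''$ with $c''$ an admissible cochain of sections of $\calK_{i+1}$. Step 2 gives $c'-c''=\delta b$ with $b$ admissible and holomorphic. Hence $c=\delta(D_ib)$.

Finally, the differences $F_W-F_U$ vanish on $Z$, so they form an admissible cocycle of sections of $\calK_0=I\calO$. By Step 4, after a refinement they equal $b_W-b_U$, where $(b_U)$ is admissible and each $b_U$ vanishes on $Z\cap U$. The functions $F_U-b_U$ define an entire extension $F$ of $f$ with $\sum_U\|F\|_U^p<\infty$. By \eqref{eq-mean} with exponent $2$, we have $F\in\calF^p_\varphi(\CC^n)$.
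\end{proof}

\section{Interpolation}

We begin with a necessary condition, obtained by testing on the functions
$$
g_{a,Q}(z)=Q(z-a)g_a(z),\qquad a\in\CC^n,
$$
where $Q$ is a polynomial and $g_a$ is as in Lemma \ref{lem-peak}. For the classical weight one may take $g_a=k_a$.

\begin{prop}\label{prop-nec}
Suppose that for every polynomial $Q$ there is $C_Q>0$ such that, for each $a\in\CC^n$, some $F\in\calF^p_\varphi(\CC^n)$ satisfies
\begin{equation}\label{eq-test}
F=g_{a,Q}\ \text{ on }Z\quad\text{and}\quad\|F\|_{p,\varphi}\leq C_Q\|g_{a,Q}\|_{p,\varphi,Z}.
\end{equation}
Then every limit ideal of $Z$ is radical.
\end{prop}

\begin{proof}
Let $\tau_{a_k}I\to J$, and let $Q$ be a polynomial that vanishes on $X$. It suffices to show that $Q\in J\calO_z$ for every $z$. After a translation we may take $z=0$. By Lemma \ref{lem-peak},
$$
\|g_{a_k,Q}\|^p_{p,\varphi,Z}\leq C\int_{Z_k}|Q(w)|^pe^{-p\eps|w|^2}\,d\sigma(w).
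$$
By Lemma \ref{lem-set}, the supremum of $|Q|$ over the part of $Z_k$ in any fixed ball tends to $0$. Together with \eqref{eq-area}, this shows that the integral tends to $0$. So the functions $F_k$ given by \eqref{eq-test} with $a=a_k$ satisfy $\|F_k\|_{p,\varphi}\to0$.

On $B(0,r_0)$ put
$$
u_k(w)=Q(w)-\frac{F_k(a_k+w)}{g_{a_k}(a_k+w)} .
$$
Then $u_k$ vanishes on $Z_k$, and $u_k\to Q$ uniformly by \eqref{eq-mean} and Lemma \ref{lem-peak}. Corollary \ref{cor-lim} gives $Q\in J\calO_0$.
\end{proof}

For the converse we need local extensions with uniform bounds. We obtain them by normalizing the coordinates and passing to the $s$ base variables.

\begin{lem}\label{lem-loc}
Let $\tau_{a_k}I\to J$ with $J$ radical. Then there are $r,C>0$ such that the following holds for infinitely many $k$. Every $F\in\calO(B(0,1))$ agrees on $Z_k\cap B(0,r)$ with a function $\widetilde F\in\calO(B(0,r))$ satisfying
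$$
\sup_{B(0,r)}|\widetilde F|^p\leq C\int_{Z_k\cap B(0,1)}|F|^p\,d\sigma .
$$
\end{lem}

\begin{proof}
If $0\notin X$, then $Z_k$ misses a fixed ball about $0$ for large $k$, and we take $\widetilde F=0$. So let $0\in X$. We pass to subsequences freely.

\textbf{Step 1. Normalization.} By Lemma \ref{lem-set}, $X$ has pure dimension $s$. After a unitary change of variables, write $z=(x,y)\in\CC^s\times\CC^{n-s}$ so that $0$ is isolated in $X\cap\{x=0\}$. Choose a polydisc $\Omega=\Omega'\times\Omega''\Subset B(0,1)$ centred at $0$ with
$$
X\cap(\{0\}\times\overline{\Omega''})=\{0\}\quad\text{and}\quad X\cap(\overline{\Omega'}\times\partial\Omega'')=\emptyset .
$$
For large $k$ the second condition holds for $Z_k$ as well, and $Z_k\cap\Omega\neq\emptyset$. Hence $Z_k\cap\Omega\to\Omega'$ is a branched covering with at most $\deg Z$ sheets. We may assume that the number $\nu\geq1$ of sheets does not depend on $k$. Let $Z_k(x)\subset\Omega''$ be the slice over $x$, a list of $\nu$ points counted with multiplicity.

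For fixed $x\in\Omega'$, any subsequential limit of the lists $Z_k(x)$ consists of points of the finite set $X(x)=\{y\in\Omega'':(x,y)\in X\}$. Every $\eta\in X(x)$ occurs in this limit. Indeed, $(x,\eta)$ has arbitrarily small polydisc neighbourhoods $N'\times N''$ such that $X$ misses $\overline{N'}\times\partial N''$. For large $k$, the set $Z_k\cap(N'\times N'')$ is nonempty, of pure dimension $s$ and proper over $N'$. It therefore contains a point over $x$.

\textbf{Step 2. The slice matrix.} Let $v(y)$ be the column of all monomials in $y$ of degree less than $\nu$ in each variable. Consider the matrix of Hermite's trace form,
$$
T_k(x)=\sum_{\eta\in Z_k(x)}v(\eta)v(\eta)^t,\qquad x\in\Omega' .
$$
These matrices are holomorphic and uniformly bounded, so we may assume that $T_k\to T$ locally uniformly. By Step 1,
$$
T(x)=\sum_{\eta\in X(x)}m_\eta\, v(\eta)v(\eta)^t
$$
with positive integers $m_\eta$. By Lagrange interpolation, the values of $v$ at $\nu$ or fewer distinct points are linearly independent. Hence, for every column $c$,
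\begin{equation}\label{eq-ker}
\begin{aligned}
T_k(x)c=0&\iff v(\eta)^tc=0\ \text{ for all }\eta\in Z_k(x),\\
T(x)c=0&\iff v(\eta)^tc=0\ \text{ for all }\eta\in X(x).
\end{aligned}
\end{equation}

Let $A(x)$ be a matrix whose columns generate the kernel of $T$ over the ring of germs at $0\in\CC^s$. If $b(x)$ is one of these columns, then $G(x,y)=v(y)^tb(x)$ vanishes on $X$ near $0$, by \eqref{eq-ker}. Since $J$ is radical, $G=\sum_jH_jQ_j$ near $0$, with $H_j$ holomorphic and $Q_j\in J$. Choose $Q_{jk}\in\tau_{a_k}I$ of bounded degree with $Q_{jk}\to Q_j$, and put $G_k=\sum_jH_jQ_{jk}$. Then $G_k$ vanishes on $Z_k$, and $G_k\to G$ uniformly near the closure of a polydisc $\Delta=\Delta'\times\Delta''\Subset\Omega$ centred at $0$. We use one $\Delta$ for all the columns. After shrinking $\Delta'$, we have $Z_k(x)\subset\frac12\Delta''$ for $x\in\Delta'$ and large $k$.

\textbf{Step 3. Division along the slices.} Put
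$$
p_{kj}(x,\lambda)=\prod_{\eta\in Z_k(x)}(\lambda-\eta_j),\qquad 1\leq j\leq n-s.
$$
For $H$ holomorphic near $\overline\Delta$, define a column $R_kH$, holomorphic on $\Delta'$, by
$$
v(y)^tR_kH(x)=\frac1{(2\pi i)^{n-s}}\int H(x,\zeta)\prod_{j=1}^{n-s}\frac{p_{kj}(x,\zeta_j)-p_{kj}(x,y_j)}{(\zeta_j-y_j)\,p_{kj}(x,\zeta_j)}\,d\zeta .
$$
The integral is taken over the distinguished boundary of $\Delta''$. It is the remainder of $H$ after successive division by the polynomials $p_{kj}(x,y_j)$. Thus $v^tR_kH=H$ on $Z_k\cap\Delta$, and $R_k(v^tb)=b$ for every column $b(x)$. The roots of $p_{kj}$ stay away from the contour, so $\sup_{\Delta'}|R_kH|\leq C\sup_\Delta|H|$ with $C$ independent of $k$.

For $b$, $G$ and $G_k$ as in Step 2, it follows that
$$
R_kG_k=b+R_k(G_k-G)\to b
$$
uniformly on $\Delta'$. Also $T_kR_kG_k=0$, by \eqref{eq-ker}. Collecting these columns, we obtain matrices $A_k\to A$ with $T_kA_k=0$.

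\textbf{Step 4. The estimate.} Choose $K\subset\Delta'$ by Lemma \ref{lem-stab} for the pair $A,T$. That lemma applies to $A_k,T_k$ for large $k$. Given $F$, put $c=R_kF$. Then
$$
T_k(x)c(x)=\sum_{\eta\in Z_k(x)}F(x,\eta)\,v(\eta).
$$
The projection onto $\CC^s$ does not increase $2s$-dimensional measure. So the sub-mean value inequality gives
$$
|T_kc|_K^p\leq C\int_{\Delta'}\sum_{\eta\in Z_k(x)}|F(x,\eta)|^p\,dV(x)\leq C\int_{Z_k\cap B(0,1)}|F|^p\,d\sigma .
$$
Lemma \ref{lem-stab} provides $c'$ with $T_kc'=T_kc$ and $|c'|_K\leq C|T_kc|_K$. By \eqref{eq-ker}, the function $\widetilde F(x,y)=v(y)^tc'(x)$ equals $F$ on $Z_k\cap(K\times\Delta'')$. It remains to choose $r$ with $B(0,r)\subset K\times\Delta''$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
Let $Z\subset\CC^n$ be an algebraic variety of pure dimension $s$, $0<s<n$, let $\varphi$ be a weight, and let $0<p<\infty$. The following conditions are equivalent:
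\begin{itemize}
\item[(i)] $Z$ is interpolating for $\calF^p_\varphi(\CC^n)$;
\item[(ii)] for every polynomial $Q$ there is $C_Q>0$ such that \eqref{eq-test} is solvable for all $a\in\CC^n$;
\item[(iii)] every limit ideal of $Z$ is radical.
\end{itemize}
In particular, whether $Z$ is interpolating depends neither on $p$ nor on $\varphi$.
\end{thm}

\begin{proof}
By Cartan's Theorem B, every holomorphic function on $Z$ is the restriction of an entire function. So Lemma \ref{lem-loc} can be applied to such functions.

$\bullet$ (i) $\Longrightarrow$ (ii). We first check that $\calF^p_\varphi(Z)$ is complete. Let $\|f_j\|_{p,\varphi,Z}\leq2^{-j}$, and fix $a\in Z$. Lemma \ref{lem-loc} applies to the constant sequence $a_k=a$, because $\tau_aI$ is radical. It gives holomorphic extensions of the $f_j$ to a fixed ball about $a$, bounded by $C_a2^{-j}$. Hence $\sum_jf_j$ is holomorphic on $Z$, and completeness follows.

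By the open mapping theorem, every $f\in\calF^p_\varphi(Z)$ has an extension $F$ with $\|F\|_{p,\varphi}\leq C\|f\|_{p,\varphi,Z}$. This gives (ii).

$\bullet$ (ii) $\Longrightarrow$ (iii) is Proposition \ref{prop-nec}.

$\bullet$ (iii) $\Longrightarrow$ (i). We claim that the conclusion of Lemma \ref{lem-loc} holds for all the translates $Z-a$ with the same $r$ and $C$. Otherwise, for each $k$ it fails for some $Z-a_k$ with $r=1/k$ and $C=k$. Along a subsequence, $\tau_{a_k}I$ converges to a limit ideal. This ideal is radical, which contradicts the lemma.

Let $f\in\calF^p_\varphi(Z)$, and let $F$ be any entire extension of $f$. Choose $t$ so that the cubes of $\calU_t$ have diameter less than $r$. For $U\in\calU_t$ and $a=a_U$, apply the claim to $(Fe^{-h_a})(a+\cdot)$, translate back and multiply by $e^{h_a}$. By \eqref{eq-h}, we obtain $F_U\in\calO(U)$ with $F_U=f$ on $Z\cap U$ and
$$
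\|F_U\|_U^p\leq C\int_{Z\cap B(a_U,1)}|f|^pe^{-\frac{p\varphi}2}\,d\sigma .
$$
The balls $B(a_U,1)$ have bounded overlap, so $\sum_U\|F_U\|_U^p<\infty$. Proposition \ref{prop-patch} completes the proof.
\end{proof}

For hypersurfaces and for curves, condition (iii) can be stated without ideals.

\subsection{The case $s=n-1$}

Let $Z=\{P=0\}$ with $P$ square-free, and put
$$
\widetilde P(z)=\Big(\sum_\alpha|\partial^\alpha P(z)|^2\Big)^{\frac12}.
$$
The limits of $\tau_{a_k}P/\widetilde P(a_k)$ with $a_k\to\infty$ are nonzero polynomials. They are H\"ormander's \textit{localizations of $P$ at infinity} \cite[Section 10.2]{H-83}. The next corollary answers the Basic Question of \cite{PV-21}.

\begin{cor}\label{cor-hyp}
For every weight $\varphi$ and every $p\in(0,\infty)$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $Z=\{P=0\}$ is interpolating for $\calF^p_\varphi(\CC^n)$;
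\item[(ii)] every localization of $P$ at infinity is square-free;
\item[(iii)] for every $r>0$,
$$
\inf_{a\in Z}\ \sup_{z\in Z\cap B(a,r)}\frac{|\nabla P(z)|}{\widetilde P(z)}>0 .
$$
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $\tau_{a_k}P/\widetilde P(a_k)\to L$. We have $I_d=P\cdot\calP_{d-\deg P}$, and multiplication by $L$ is injective. Hence $\tau_{a_k}I_d\to L\cdot\calP_{d-\deg P}$, and the limit ideal is generated by $L$. So (i) $\Longleftrightarrow$ (ii) follows from Theorem \ref{thm-main}.

Along the same sequence, $(|\nabla P|/\widetilde P)(a_k+\cdot)\to|\nabla L|/\widetilde L$ locally uniformly. If (iii) fails, then by Lemma \ref{lem-set} some limit $L$ satisfies $L(0)=0$ and $\nabla L=0$ on $\{L=0\}\cap B(0,r)$. Such an $L$ has a repeated factor. It is therefore not a multiple of a translate of $P$, and so it is a localization at infinity.

Conversely, let a localization $L$ have a repeated factor. Choose a zero $z$ of $L$ and $r>0$ so that $\nabla L=0$ on $\{L=0\}\cap B(z,2r)$. By Lemma \ref{lem-set} there are $b_k\in Z$ with $b_k-a_k\to z$. The supremum in (iii) tends to $0$ for $a=b_k$.
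\end{proof}

Thus a hypersurface is interpolating unless two of its sheets collapse onto one another at infinity. The limits are allowed to be singular.

\begin{cor}\label{cor-multi}
If a nonconstant polynomial $P$ has degree at most $1$ in each variable, then $\{P=0\}$ is interpolating for all the spaces $\calF^p_\varphi(\CC^n)$.
\end{cor}

\begin{proof}
Every localization of $P$ again has degree at most $1$ in each variable. Such polynomials are square-free.
\end{proof}

This applies, for instance, to $\mathrm{SL}_N(\CC)\subset\CC^{N^2}$ and to the smooth surface $z_1z_2z_3=1$. The latter is not uniformly flat, since its translates by $(-k,0,0)$ converge to the singular surface $z_2z_3=0$.

\begin{cor}\label{cor-conj}
The smooth connected curves $z_1z_2^2=1$ and $z_1^2z_2^2+z_2=1$ are not interpolating for any space $\calF^p_\varphi(\CC^2)$. In particular, the conjecture of Pingali and Varolin \cite{PV-21} is false.
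\end{cor}

\begin{proof}
The first curve is the image of $\CC\setminus\{0\}$ under the embedding $t\mapsto(t^{-2},t)$. The second polynomial has nowhere vanishing gradient, and it is irreducible because $(1-z_2)/z_2^2$ is not the square of a rational function. In both cases the localization along $a_k=(k,0)$ is a multiple of $z_2^2$.
\end{proof}

\subsection{The case $s=1$}

Let $Z\subset\CC^n$ be an algebraic curve. After a unitary change of variables, write $z=(x,y)\in\CC\times\CC^{n-1}$ so that $|y|\leq C(1+|x|)$ on $Z$. For large $|x|$, the slice of $Z$ over $x$ consists of a fixed number of distinct points $\eta_1(x),\dots,\eta_\nu(x)$. They are given by Puiseux series at infinity with exponents at most $1$. Put
$$
\ell_x(Z)=\min_{i\neq j}|\eta_i(x)-\eta_j(x)|,
$$
with $\ell_x(Z)=\infty$ if $\nu=1$.

\begin{cor}\label{cor-curve}
An algebraic curve $Z\subset\CC^n$ is interpolating for $\calF^p_\varphi(\CC^n)$ if and only if
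$$
\liminf_{x\to\infty}\ell_x(Z)>0 .
$$
\end{cor}

\begin{proof}
Let $\tau_{a_k}I\to J$ with $a_k=(x_k,y_k)$. If $(x_k)$ has a bounded subsequence, then $J$ is a translate of $I$ or the whole ring, and so it is radical. Suppose that $x_k\to\infty$.

We have $\eta_j'=O(1)$ and $\eta_j''\to0$. Along a subsequence, each function $\eta_{jk}(x)=\eta_j(x_k+x)-y_k$ therefore converges locally uniformly to infinity or to an affine function. If $\eta_{ik}$ and $\eta_{jk}$ both have finite limits, then the Puiseux series of $\eta_i-\eta_j$ has no positive exponents, so its derivative tends to $0$. By Lemma \ref{lem-set}, $X$ is thus a finite, possibly empty, union of parallel lines, each of which is a graph over the $x$-axis.

\textbf{Sufficiency.} If the lower limit is positive, each line of $X$ is the limit of exactly one sheet $y=\eta_{jk}(x)$. Near a point $z$ of this line, the components of $y-\eta_{jk}(x)$ vanish on $Z_k$. By Corollary \ref{cor-lim}, the equations of the line belong to $J\calO_z$. Hence every polynomial vanishing on $X$ lies in $J\calO_z$ for all $z$, and $J$ is radical.

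\textbf{Necessity.} If the lower limit is $0$, choose $a_k\in Z$ with $x_k\to\infty$ and vectors $\xi_k\neq0$ with $\xi_k\to0$ and $a_k+(0,\xi_k)\in Z$. We may assume that $\xi_k/|\xi_k|\to\xi$ and $\tau_{a_k}I\to J$. Both $0$ and $(0,\xi_k)$ lie on $Z_k$, so every element of $J$ has zero derivative at $0$ in the direction $(0,\xi)$. But near $0$ the set $X$ is a single line, and this direction is not tangent to it. Hence $J$ is not radical.
\end{proof}

\begin{rem}
The sheets above have bounded slope, and their curvature tends to $0$. So for a smooth curve in $\CC^2$ the condition of Corollary \ref{cor-curve} is uniform flatness. The sufficient condition of \cite{OSV-06} is therefore necessary for smooth algebraic curves in $\CC^2$. By Corollary \ref{cor-multi}, it is not necessary for smooth algebraic surfaces in $\CC^3$.
\end{rem}

\begin{rem}
When $1<s<n-1$, interpolation can fail even though no sheets collapse. Let $Z\subset\CC^4$ be the union of the disjoint smooth surfaces
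$$
\{z_3=z_4=0\}\quad\text{and}\quad\{z_2=0,\ z_1z_4=1\}.
$$
For $a_k=(k,0,0,0)$, their translates converge to two different planes in $\{z_4=0\}$, each with multiplicity one. Both $0$ and $(0,0,0,1/k)$ lie on $Z_k$, so $\partial Q/\partial z_4(0)=0$ for every $Q$ in the limit ideal $J$. Thus $z_4$ vanishes on $X$ but does not belong to $J$, and $Z$ is not interpolating. This is why Theorem \ref{thm-main} uses limits of ideals and not limits of cycles.
\end{rem}

\begin{rem}\label{rem-PV}
Theorems 2 and 3 of \cite{PV-21} (we use the numbering of the arXiv version) state that the curve $\Gamma=\{z_1z_2^2=1\}$ and the surface $M=\{z_3=z_1z_2^2\}$ are interpolating. Both have a multiple of $z_2^2$ as a localization, so Corollary \ref{cor-hyp} says that they are not. In view of this conflict, we give a check that is independent of the rest of the paper. Take $p=2$, $\varphi=|z|^2$ and $f_j=z_1^jz_2$ with $j\geq2$.

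The curve $\Gamma$ has the two sheets $z_2=\pm z_1^{-1/2}$. Hence
$$
\|f_j\|^2_{2,\varphi,\Gamma}\leq2\int_\CC|z_1|^{2j-1}\Big(1+\frac1{4|z_1|^3}\Big)e^{-|z_1|^2}dV(z_1)\leq\frac{C\,j!}{\sqrt j}.
$$
Let $F=\sum c_{\alpha,\beta}z_1^\alpha z_2^\beta$ be an extension of $f_j|_\Gamma$. The coefficient of $t^{1-2j}$ in $F(t^{-2},t)$ is $\sum_{i\geq0}c_{j+i,2i+1}=1$. By the Cauchy--Schwarz inequality,
$$
1\leq\frac{\|F\|^2_{2,\varphi}}{\pi^2}\sum_{i\geq0}\frac1{(j+i)!\,(2i+1)!}\leq\frac{2\|F\|^2_{2,\varphi}}{\pi^2\,j!}.
$$

On $M$ we have $d\sigma=(1+|z_2|^4+4|z_1z_2|^2)\,dV(z_1,z_2)$. Integrating in $z_2$ against $e^{-|z_1|^2|z_2|^4}$ gives
$$
\|f_j\|^2_{2,\varphi,M}\leq C\int_\CC|z_1|^{2j}\big(|z_1|^{-1}+|z_1|^{-4}\big)e^{-|z_1|^2}dV(z_1)\leq\frac{C\,j!}{\sqrt j}.
$$
Every extension $F$ of $f_j|_M$ satisfies $\partial F/\partial z_2(z_1,0,0)=z_1^j$, and so $\|F\|^2_{2,\varphi}\geq\pi^3j!$.

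In both cases the norm of every extension exceeds the norm of the data by a factor of at least $cj^{1/4}$, with $c>0$ independent of $j$. By the open mapping theorem, neither restriction operator is onto. The two negative results of \cite{PV-21}, for $z_1^2z_2^2=1$ and $z_3=z_1^2z_2^2$, are special cases of Corollary \ref{cor-hyp}.
\end{rem}

\end{document}
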